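# Finite-dimensional weak Hopf symmetry for depth two inclusions with arbitrary centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nill, Szlachányi and Wiesbrock proved that the fixed point inclusion of a finite-dimensional weak C\*-Hopf algebra acting on a von Neumann algebra has finite index and depth two. They computed its standard invariant when the action is regular. Regularity forces the centres to be finite-dimensional, and the known converses assume this. We prove the converse for all von Neumann algebras. The acting algebra is finite-dimensional however large the centres are, it can be chosen canonically, and it determines the derived tower by extension of scalars. For finite index inclusions of C\*-algebras the characterization holds locally over the spectrum $X$ of the common centre. It holds globally for all inclusions over $X$ exactly when $X$ is totally disconnected.

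## 1. Results

### 1.1 Terminology

Algebras and inclusions are unital. *WHA* means finite-dimensional weak C\*-Hopf algebra. A WHA $H$ has counital subalgebras $H_L,H_R$ and hypercentre $Z_H=H_L\cap H_R\cap Z(H)$. It is the direct sum of its *components* $pH$, where $p$ runs over the minimal projections of $Z_H$. Actions $\pi(a)m=a\triangleright m$, fixed point algebras $M^H$ and crossed products $M\rtimes H=M\otimes_{H_L}H$ are those of [NSW]. Actions on von Neumann algebras are normal.

For an inclusion $N\subset M$, let $\lambda$ and $\rho$ denote left and right multiplication on $M$. Let $M_1\supset\lambda(M)$ be the algebra of bounded right $N$-linear maps $M\to M$. We often identify $M$ with $\lambda(M)$. Put
$$R=N'\cap M,\qquad A=N'\cap M_1,\qquad Z=Z(N)\cap Z(M)=C(X).$$
Thus $A$ consists of the bounded $N$-bimodule maps of $M$, and $M'\cap M_1=\rho(R)$.

A C\*-inclusion has *finite index* if there is a conditional expectation $E:M\to N$ with a finite quasi-basis $(u_j)$, meaning $m=\sum u_jE(u_j^*m)$ for all $m$ [W]. It has *depth two* if $M_1=\operatorname{span}MA$.

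A von Neumann inclusion has *finite index* if there is a normal conditional expectation $E$ with $cE-\mathrm{id}$ completely positive for some $c>0$. By [BDH], $M$ is then a self-dual Hilbert $N$-module and $M_1$ is the basic construction, with Jones projection $e=E$. There is also a family $(u_j)$ in $M$, possibly infinite, with $\sum u_jeu_j^*=1$ and $\sum u_ju_j^*$ bounded. The inclusion has *depth two* if $\operatorname{span}MA$ is weakly dense in $M_1$. This is the usual condition that the second Jones projection has full central support in $N'\cap M_2$.

In both settings put $K=\|\sum u_ju_j^*\|$. An action with $M^H=N$ is *Galois* if
$$\kappa:M\rtimes H\to M_1,\qquad m\otimes a\mapsto\lambda(m)\pi(a)$$
is bijective.

### 1.2 Previous results

Theorem 4.1.3 of [NSW] shows that $M^H\subset M$ has finite index and depth two. Theorem 4.4.2 treats *regular* actions, those for which $l\mapsto l\triangleright1$ is injective on $H_L$ and $M'\cap(M\rtimes H)=H_R$. It shows that they are Galois, that the centres are finite-dimensional with $Z=Z_H$, and that the derived tower is $H_L\subset H\subset H\rtimes\hat H\subset\cdots$.

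The converse for irreducible inclusions is due to Ocneanu, Szymański, Longo and David for factors, and to Izumi [I] for simple C\*-algebras. The reducible case was proved by Nikshych and Vainerman [NV] for II$_1$ factors and by Pal [P] for simple C\*-algebras.

The most general converse known to me is Szlachányi's [Sz, Theorem 3.1], whose proof is outlined there. It says that a C\*-inclusion comes from a regular action if and only if it has finite index, depth two and *finite-dimensional centres*. The WHA is unique if $S^2=\mathrm{id}$ on $H_L$. The algebraic version of Kadison and Szlachányi [KS] requires $R$ to be a separable, hence finite-dimensional, algebra.

For infinite-dimensional centres, the available symmetry objects are Hopf bimodules and measured quantum groupoids [EV, L] and, in an analogue of the irreducible case, bundles of Hopf algebras [Zi]. These live on a whole relative commutant and are infinite-dimensional.

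### 1.3 New results

For any action with $M^H=N$, the map $z\mapsto z\triangleright1$ sends $Z_H$ into $Z$. Write $V_Z=Z\otimes_{Z_H}V$. Call the action *centrally regular* if

* **(R1)** the maps $H_L\to M$, $l\mapsto l\triangleright 1$, and $(H_L)_Z\to M$, $z\otimes l\mapsto z(l\triangleright1)$, are injective;
* **(R2)** $M'\cap(M\rtimes H)=\operatorname{span}ZH_R$.

Regular actions are the special case $Z=Z_H$. Call $H$ *reduced* if $S^2=\mathrm{id}$ on $H_L$ and its components are pairwise non-isomorphic.

**Theorem A.** *For any inclusion $N\subset M$ of von Neumann algebras, the following are equivalent.*

*(a) $N=M^H$ for some action of a WHA $H$.*

*(b) $N\subset M$ has finite index and depth two.*

*(c) $N=M^H$ for a centrally regular action of a reduced WHA $H$.*

*The WHA in (c) is unique up to isomorphism, and its components have dimension at most $K^6$.*

No assumption is made on centres, type or separability.

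**Theorem B.** *A centrally regular action on a von Neumann algebra is Galois, and its dual action is centrally regular. The derived tower $N'\cap M\subset N'\cap M_1\subset\cdots$ is*
$$(H_L)_Z\subset H_Z\subset(H\rtimes\hat H)_Z\subset\cdots.$$
*Moreover $M'\cap M_1=(H_R)_Z$, and*
$$Z(N)=(H_L\cap Z(H))_Z,\quad Z(M)=(H_L\cap H_R)_Z,\quad Z(M_1)=(H_R\cap Z(H))_Z.$$

Thus the finite index and depth two statement of [NSW] becomes an equivalence. After changing the action and extending scalars to $Z$, the conclusions of their Theorem 4.4.2 hold for *every* fixed point inclusion.

For closed $U\subset X$, let $M_U$ be the quotient of $M$ by the closed ideal generated by the functions vanishing on $U$. Write $M_x=M_{\{x\}}$, and use the same notation for other $C(X)$-algebras.

**Theorem C.** *For a finite index inclusion $N\subset M$ of C\*-algebras, the following are equivalent.*

*(a) It has depth two.*

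*(b) Each $x\in X$ has a closed neighbourhood $U$ such that $N_U$ is the fixed point algebra of a WHA acting on $M_U$.*

*(c) For each $x$, the fibre $A_x$ is a WHA, and it has a Galois action on $M_U$ with fixed point algebra $N_U$, for some closed neighbourhood $U$ of $x$.*

**Theorem D.** *If $X$ is totally disconnected, every finite index, depth two C\*-inclusion with common centre $C(X)$ is the fixed point inclusion of a Galois WHA action. For every other compact Hausdorff space $X$, there is such an inclusion, with $K=4$, that is not the fixed point inclusion of any WHA action.*

The proof has three steps. Section 3 shows that the fibres $A_x$ are finite-dimensional. Section 4 makes each fibre a WHA, using the coproduct of [KS] and a normalization like that of [NV, Sz]. Section 5, the main new step, extends the action of $A_x$ from $M_x$ to a neighbourhood. It combines an iteration in the style of Johnson [J] with the separability homotopy familiar from Ocneanu rigidity (see [ENO, AGP]). It does not require $A$ to be locally trivial over $X$.

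## 2. Preliminaries

### 2.1 Weak Hopf algebras

Put $\Pi^L(a)=\varepsilon(1_{(1)}a)1_{(2)}$ and $\Pi^R(a)=1_{(1)}\varepsilon(a1_{(2)})$. Their ranges are $H_L$ and $H_R$. The axioms say that $\Delta$ is a coassociative \*-homomorphism with counit $\varepsilon$, and that
$$(\Delta\otimes\mathrm{id})\Delta(1)=\Delta(1)_{12}\Delta(1)_{23}=\Delta(1)_{23}\Delta(1)_{12},$$
$$\varepsilon(abc)=\varepsilon(ab_{(1)})\varepsilon(b_{(2)}c)=\varepsilon(ab_{(2)})\varepsilon(b_{(1)}c),$$
$$a_{(1)}S(a_{(2)})=\Pi^L(a),\quad S(a_{(1)})a_{(2)}=\Pi^R(a),\quad S(a_{(1)})a_{(2)}S(a_{(3)})=S(a).$$

We use the following facts from [BNS] and [NSW, §§1.2, 2].

**(W1)** The antipode is an algebra and coalgebra anti-automorphism. This does not use the involution. Also $S(a^*)^*=S^{-1}(a)$, so $\bar a:=S(a)^*$ is an antilinear multiplicative involution. The \*-subalgebras $H_L,H_R$ commute and are exchanged by $S$, and $S=\Pi^R$ on $H_L$. The tensor $S(1_{(1)})\otimes1_{(2)}$ is a separability element of $H_L$, and
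$$a_{(1)}\otimes a_{(2)}S(a_{(3)})=1_{(1)}a\otimes1_{(2)}.\tag{1}$$

**(W2)** The Haar integral is the unique $h$ with $ah=\Pi^L(a)h$, $ha=h\Pi^R(a)$ and $\Pi^L(h)=\Pi^R(h)=1$. It is a faithful positive functional on $\hat H$, it satisfies $\bar h=h$, and
$$ah_{(1)}\otimes S(h_{(2)})=h_{(1)}\otimes S(h_{(2)})a,\qquad h_{(1)}a\otimes h_{(2)}=h_{(1)}\otimes h_{(2)}S(a).\tag{2}$$

**(W3)** [NSW, Theorem 2.6.5] There are positive invertible elements $g_L\in H_L$ and $g_R=S^{\pm1}(g_L)$ such that $g=g_Lg_R^{-1}$ satisfies $S^2=\operatorname{Ad}g$ and $h_{(2)}\otimes h_{(1)}=h_{(1)}\otimes gh_{(2)}g$. Applying $\mathrm{id}\otimes S^{-1}$ gives
$$h_{(2)}\otimes S^{-1}(h_{(1)})=h_{(1)}\otimes g^{-2}S(h_{(2)}).\tag{3}$$

**(W4)** An action is a unital representation by bounded maps such that
$$a\triangleright(mm')=(a_{(1)}\triangleright m)(a_{(2)}\triangleright m'),\quad(a\triangleright m)^*=\bar a\triangleright m^*,\quad a\triangleright1=\Pi^L(a)\triangleright1.$$
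The maps $\pi(a)$ are $M^H$-bimodule maps, and $\pi(h)$ is a conditional expectation onto $M^H$. For $l\in H_L$ and $r\in H_R$ we have $\pi(l)=\lambda(l\triangleright1)$ and $\pi(r)=\rho(S(r)\triangleright1)$.

**Lemma 2.1.** *For any action, $E=\pi(h)$ makes $cE-\mathrm{id}$ completely positive for some $c$. The space $\operatorname{span}\lambda(M)\pi(H)$ is an algebra. For the inner product $E(m^*m')$ we have $\pi(a)^*=\pi(a^*)$.*

*Proof.* We have $\pi(a)=(\mathrm{id}\otimes a)\circ\sigma$, where the coaction $\sigma:M\to M\otimes\hat H$ is a \*-homomorphism. As a functional on $\hat H$, the element $1\in H$ is the counit, which is self-adjoint. Since $h$ is faithful and positive, $ch-1$ is a positive functional for large $c$. This proves the first claim.

The second follows from $\pi(a)\lambda(m)=\lambda(a_{(1)}\triangleright m)\pi(a_{(2)})$. For the third, (2) gives
$$E((a\triangleright m)^*m')=(h_{(1)}\bar a\triangleright m^*)(h_{(2)}\triangleright m')=E(m^*(a^*\triangleright m')).\qquad\square$$

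### 2.2 Finite index

From here through Section 5, $N\subset M$ is a C\*-inclusion of finite index. We recall some facts from [W].

The map $m\otimes m'\mapsto mem'$ identifies $M\otimes_NM$ with $M_1$, and $T=\sum T(u_j)eu_j^*$ for $T\in M_1$. The tensor $\sum u_j\otimes u_j^*$ is independent of the quasi-basis and commutes with $M$. The element $\sum u_ju_j^*$ is central and invertible.

The dual map $\hat E(T)=\sum T(u_j)u_j^*$ is a positive $M$-bimodule map $M_1\to M$ with quasi-basis $(u_je)$. The quasi-basis expansions and the Cauchy–Schwarz inequality give
$$m\le KE(m)\quad(m\in M_+),\qquad T\le\lambda(\hat E(T))\quad(T\in(M_1)_+).\tag{4}$$

We also use a standard fact about frames.

**(F)** If a Hilbert module over a unital C\*-algebra is algebraically generated by $\xi_1,\dots,\xi_n$, then $\Theta=\sum\xi_k\langle\xi_k,\cdot\rangle$ is invertible. The vectors $\zeta_k=\Theta^{-1/2}\xi_k$ satisfy $\sum\zeta_k\langle\zeta_k,\cdot\rangle=1$.

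For $a\in A$ define $\bar a(m)=a(m^*)^*$. This is an antilinear multiplicative involution of $A$, and $\overline{\lambda(r)}=\rho(r^*)$ for $r\in R$. The map $S(a):=(\bar a)^*$ is characterized by
$$E(a(m)m')=E(m\,S(a)(m')).\tag{5}$$
It is anti-multiplicative, and $S(\rho(r))=\lambda(r)$.

### 2.3 Localization

In a $C(X)$-algebra, $\|b_x\|=\inf_U\|b_U\|$, where $U$ runs over the closed neighbourhoods of $x$. In particular, fibres of $C(X)$-subalgebras embed in the ambient fibres. The expectation $E$ and its quasi-basis descend to each $N_U\subset M_U$. The formula $T=\sum T(u_j)eu_j^*$ shows that $A_x$ acts faithfully on $M_x$.

Let $f:M_U^n\to M_U$ be multilinear, $N_U$-balanced between adjacent variables, and right $N_U$-linear. Expanding the variables successively in the quasi-basis gives $\|f\|\le C\max\|f(u_{j_1},\dots,u_{j_n})\|$, with $C$ independent of $U$. Hence:

**(L)** If $f$ induces zero on $M_x$, then its norm tends to zero as $U$ shrinks to $x$.

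## 3. The fibres are finite-dimensional

Write $Z(N)=C(Y)$, and regard $A$ as a $C(Y)$-algebra through $\lambda$. The next lemma does not use depth two; compare [Zi].

**Lemma 3.1.** *For $y\in Y$, every abelian \*-subalgebra of $A_y$ has dimension at most $K^2$. Hence $\dim A_y\le K^4$.*

*Proof.* The map $KE\hat E:A\to C(Y)$ is positive and $C(Y)$-linear. It induces a positive functional $\varphi$ on $A_y$ with $\varphi(1)\le K^2$. By (4), $\|a\|\le\varphi(a)$ for $a\ge0$. So a family of orthogonal positive elements of norm one has at most $K^2$ members. $\square$

Now assume depth two. The Hilbert $M$-module $M_1$, with inner product $\hat E(T^*T')$, is generated by finitely many elements of $A$. The operator $\Theta$ in (F) is an $N$-bimodule map, so $\Theta^{-1/2}$ preserves $A$. Thus $\hat E$ has a finite quasi-basis $(\alpha_k)$ in $A$:
$$T=\sum\alpha_k\hat E(\alpha_k^*T)=\sum\hat E(T\alpha_k)\alpha_k^*\qquad(T\in M_1).\tag{6}$$

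**Proposition 3.2.** *For each $x\in X$, $\dim A_x\le K^6$.*

*Proof.* Let $w\in Z(M)$. Independence of the quasi-basis of $\hat E$ gives
$$\sum\alpha_kw\alpha_k^*=\sum u_jeweu_j^*=\rho(E(w)).$$
In particular $\sum\alpha_k\alpha_k^*=1$. If $w\ge0$, then $w\le KE(w)$, and $E(w)$ commutes with each $\alpha_k$. Hence $\rho(E(w))\le K\lambda(E(w))$.

For $f\in C(Y)_+$, the element $\hat E(\rho(f))=\sum u_jfu_j^*$ lies in $Z(M)$. Put $Ff=E\hat E(\rho(f))\in C(Y)$. By (4) and the inequality just proved,
$$\rho(f)\le K\lambda(Ff),\qquad\rho(Ff)\le K\lambda(Ff).\tag{7}$$

The \*-homomorphisms $\lambda,\rho:C(Y)\to Z(A)$ generate an algebra $C(\Gamma)$, where $\Gamma\subset Y\times Y$ is closed. We show that $\Gamma$ is an equivalence relation. It is reflexive because $\lambda(f)\rho(f')e=\lambda(ff')e$ and $n\mapsto ne$ is injective on $N$. It is symmetric because the bar exchanges $\lambda$ and $\rho$.

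Let $(y,y'),(y',y'')\in\Gamma$. By (7),
$$f(y'')\le K\,Ff(y')\le K^2Ff(y)\qquad(f\ge0).$$
If $(y,y'')\notin\Gamma$, choose $f,f'\ge0$ with $f'(y)=f(y'')=1$ and $\lambda(f')\rho(f)=0$. Applying $E\hat E$ gives $f'\cdot Ff=0$. Thus $Ff(y)=0$, a contradiction. This proves transitivity.

Since $\Gamma$ is closed, $Y/\Gamma$ is compact Hausdorff. Also $Z=\{f\in C(Y):\lambda(f)=\rho(f)\}$, so $X=Y/\Gamma$. The functions on the class of $y$ form an abelian subalgebra of $A_y$. By Lemma 3.1, each class has at most $K^2$ points. Finally, $A_x$ is the direct sum of the $A_y$ over the class $x$. $\square$

## 4. The weak Hopf algebra of a fibre

Assume depth two and fix $x\in X$. Put $H=A_x$ and $L=R_x$. Both are finite-dimensional. We regard $H$ as an algebra of maps on $M_x$. It contains $e$, $\lambda(L)$ and $\rho(L)$, and it maps $L$ into $L$. It need not contain all $N_x$-bimodule maps of $M_x$, so we construct its Hopf structure directly.

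Let $\operatorname{tr}$ be the trace of the left regular representation of $L$. We first arrange that
$$\operatorname{tr}\circ E=\operatorname{tr}\quad\text{on }L.\tag{8}$$
Write $\operatorname{tr}E(l)=\operatorname{tr}(dl)$ with $d\in L$ positive and invertible. Lift $d^{-1/2}$ to a positive invertible $w\in R$, and put $z=E(w^2)\in Z(N)$. For $c$ in the central subalgebra $E(L)$ of $L$,
$$\operatorname{tr}(cz_x)=\operatorname{tr}E(cd^{-1})=\operatorname{tr}(c).$$
Hence $z_x=1$. The expectation $m\mapsto z^{-1}E(wmw)$ has quasi-basis $(u_jw^{-1}z^{1/2})$ and satisfies (8). We use it from now on, with the corresponding involution on $A$, the map $\hat E$ and a quasi-basis (6). The algebras $A$ and $H$ are unchanged.

Let $\sum p_i\otimes q_i\in L\otimes L$ be the tensor of dual bases for $\operatorname{tr}$. On a block of $n\times n$ matrices it is $n^{-1}\sum e_{st}\otimes e_{ts}$. It is the unique symmetric separability element of $L$:
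$$\sum p_iq_i=1,\qquad\sum lp_i\otimes q_i=\sum p_i\otimes q_il.$$
Put $Q=\sum\rho(p_i)\otimes\lambda(q_i)\in H\otimes H$.

**Proposition 4.1.** *For each $a\in H$ there is a unique $\Delta(a)\in Q(H\otimes H)$ with*
$$a(mm')=a_{(1)}(m)\,a_{(2)}(m')\qquad(m,m'\in M_x).$$
*With $\varepsilon(a)=\operatorname{tr}(a(1))$ and $S$ as in (5), $H$ is a WHA acting on $M_x$. We have $H_L=\lambda(L)$, $H_R=\rho(L)$, $h=e$, and $S^2=\mathrm{id}$ on $H_L$. The action is Galois, with fixed point algebra $N_x$.*

*Proof.* **Depth two identities.** Let $t_k=t_k^1\otimes t_k^2\in M\otimes_NM$ correspond to $\alpha_k^*$, with summation suppressed. This tensor commutes with $N$. Define $\beta_k\in A$ by $\beta_k(m)=\hat E(em\alpha_k)$. Let $s_k$ be the image of $t_k$ under $m\otimes m'\mapsto m'^*\otimes m^*$. By (6),
$$m\otimes m'=\sum m\beta_k(m')t_k,\qquad m\otimes1=\sum s_k\bar\beta_k(m).$$
For $a,b\in A$, define $r_k(b)\in R$ and $a'_k,c_k\in A$ by
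$$r_k(b)=b(s_k^1)s_k^2,\qquad a'_k(m)=a(ms_k^1)s_k^2,\qquad c_k(m)=a(mt_k^1)b(t_k^2).$$
Then
$$b=\sum\lambda(r_k(b))\bar\beta_k,\qquad a(mm')=\sum a'_k(m)\bar\beta_k(m'),\qquad a(m)b(m')=\sum c_k(m\beta_k(m')).\tag{9}$$
These identities descend to the fibre, where we now work.

**Coproduct.** Make $H$ an $L$-bimodule by $l\cdot a\cdot l'=\lambda(l)\rho(l')a$. Let $a\otimes b\in H\otimes_LH$ represent the bilinear map $(m,m')\mapsto a(m)b(m')$.

This representation is faithful. If $\sum a_i\otimes b_i$ represents zero, substitute $m'=s_k^1$ and multiply by $s_k^2$. This gives $\sum_i a_i\cdot r_k(b_i)=0$ for each $k$. By the first identity in (9),
$$\sum_i a_i\otimes b_i=\sum_{i,k}a_i\cdot r_k(b_i)\otimes\bar\beta_k=0.$$
The same argument in the last variable shows that $H\otimes_LH\otimes_LH$ is faithfully represented by trilinear maps.

We have
$$Q(\rho(l)\otimes1)=Q(1\otimes\lambda(l)),\tag{10}$$
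and $Q\xi$ has the same image as $\xi$ in $H\otimes_LH$. Hence $Q$ is idempotent and $Q(H\otimes H)\cong H\otimes_LH$. The second identity in (9) now defines $\Delta$ uniquely. Uniqueness shows that $\Delta$ is multiplicative, that $\Delta(1)=Q$, and that
$$\Delta(\lambda(l))=(\lambda(l)\otimes1)Q,\qquad\Delta(\rho(l))=(1\otimes\rho(l))Q.$$
Consequently $(\Delta\otimes\mathrm{id})Q=(\mathrm{id}\otimes\Delta)Q=Q_{12}Q_{23}=Q_{23}Q_{12}$. Both iterated coproducts of $a$ lie in $Q_{12}Q_{23}H^{\otimes3}\cong H\otimes_LH\otimes_LH$ and represent $a(mm'm'')$. So $\Delta$ is coassociative.

**Counit.** For $\xi=\sum b\otimes c\in Q(H\otimes H)$, the equation $\xi=Q\xi$ and the dual basis property give
$$(\varepsilon\otimes\mathrm{id})\xi=\sum\lambda(b(1))c,\qquad(\mathrm{id}\otimes\varepsilon)\xi=\sum\rho(c(1))b.$$
Apply these to $\Delta(b)(c\otimes1)$ and $\Delta(b)(1\otimes c)$ respectively. We obtain
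$$\varepsilon(b_{(1)}c)b_{(2)}=b\lambda(c(1)),\qquad b_{(1)}\varepsilon(b_{(2)}c)=b\rho(c(1)).$$
Taking $c=1$ gives the counit axiom. Multiplying on the left by $a$ and applying $\varepsilon$ gives both formulas for $\varepsilon(abc)$. Taking $b=1$ gives $\Pi^L(a)=\lambda(a(1))$.

By (5) and (8), $\operatorname{tr}(a(l))=\operatorname{tr}(l\,S(a)(1))$. Therefore
$$\Pi^R(a)=\sum\rho(p_i)\operatorname{tr}(a(q_i))=\rho(S(a)(1)).$$

**Antipode.** By (5),
$$E\big(m\,S(a_{(1)})a_{(2)}(m')\big)=E(a(mm'))=E(mm'S(a)(1)).$$
Thus $S(a_{(1)})a_{(2)}=\Pi^R(a)$.

Next consider $\Phi(a\otimes b)=a_{(1)}S(a_{(2)})b-\Pi^L(a)b$. It descends to $H\otimes_LH$, because
$$\Delta(\rho(l)a)=a_{(1)}\otimes\rho(l)a_{(2)},\qquad S(\rho(l))=\lambda(l),\qquad\Pi^L(\rho(l)a)=\Pi^L(a)\lambda(l).$$
The third identity in (9) shows that the elements $a_{(1)}\otimes a_{(2)}b$ span $H\otimes_LH$. On such an element, $\Phi$ equals
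$$a_{(1)}\Pi^R(a_{(2)})b-\Pi^L(a_{(1)})a_{(2)}b=ab-ab=0,$$
by the counit axiom. Hence $a_{(1)}S(a_{(2)})=\Pi^L(a)$. Finally,
$$S(a_{(1)})a_{(2)}S(a_{(3)})=S(a_{(1)})\lambda(a_{(2)}(1))=S\big(\rho(a_{(2)}(1))a_{(1)}\big)=S(a).$$

**Involution.** The element $Q$ is fixed by the flip combined with the bar in each factor. Uniqueness of $\Delta$ gives $\Delta(\bar a)=\overline{a_{(2)}}\otimes\overline{a_{(1)}}$. The antipode is anti-comultiplicative by (W1), and $a^*=S(\bar a)$. So $\Delta$ is a \*-homomorphism. Thus $H$ is a WHA, and the action axioms hold by construction.

**Remaining claims.** We have $S(\lambda(l))=\Pi^R(\lambda(l))=\sum\rho(p_i)\operatorname{tr}(lq_i)=\rho(l)$, so $S^2=\mathrm{id}$ on $H_L$. The identities $ae=\lambda(a(1))e$, $ea=e\rho(S(a)(1))$ and $S(e)=e$ show that $h=e$. The fixed point algebra is therefore $N_x$. Since $\hat E(H)\subset L$, formula (6) shows that $T\mapsto\sum\hat E(T\alpha_k)\otimes\alpha_k^*$ is inverse to $\kappa$. $\square$

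## 5. Extending the action to a neighbourhood

Keep the assumptions and notation of Section 4.

**Theorem 5.1.** *For some closed neighbourhood $U$ of $x$, the action of $H$ on $M_x$ lifts to a Galois action on $M_U$ with fixed point algebra $N_U$.*

We shrink $U$ finitely many times in the proof. Let $\mathcal A_U$ be the Banach algebra of $N_U$-bimodule maps of $M_U$, with the operator norm.

### Step 1. Lifting the algebra structure

Matrix units lift from a fibre of a $C(X)$-algebra to a neighbourhood. So for small $U$ there are unital \*-homomorphisms $j:L\to R_U$ and $\pi_0:H\to A_U$ that lift the identity maps. We regard $\pi_0$ as taking values in $\mathcal A_U$.

Call a unital homomorphism $\pi:H\to\mathcal A_U$ *admissible* if each $\pi(a)$ induces $a$ on $M_x$, and
$$\pi(\bar a)=\overline{\pi(a)},\qquad\pi(\lambda(l))=\lambda(j(l)),\qquad\pi(\rho(l))=\rho(j(l)).$$
We construct such a map.

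Suppose $\varphi,\psi:B\to\mathcal A_U$ are unital homomorphisms that agree at $x$, and $B$ has a separability element $\sum b_i\otimes b'_i$. Then $w=\sum\varphi(b_i)\psi(b'_i)$ satisfies $\varphi(b)w=w\psi(b)$ and $w_x=1$. By (L), shrinking $U$ makes $w$ as close to $1$ as we wish.

First take $\psi=\pi_0$ and $\varphi(a)=\overline{\pi_0(\bar a)}$. Applying the bar to the intertwining relation gives $\psi(a)\bar w=\bar w\varphi(a)$. So $\bar ww$ commutes with $\psi(H)$. Using binomial series, put
$$v=w(\bar ww)^{-1/2},\qquad u=v^{1/2}.$$
Then $\varphi=v\psi v^{-1}$, $\bar v=v^{-1}$ and $\bar u=u^{-1}$. The lift $\pi_1=u\psi u^{-1}$ commutes with the bar, since $\overline{\pi_1(\bar a)}=u^{-1}\varphi(a)u=\pi_1(a)$.

Next take $B=L\otimes L^{\mathrm{op}}$, with $\overline{l\otimes l'}=l'^*\otimes l^*$, and
$$\varphi(l\otimes l')=\lambda(j(l))\rho(j(l')),\qquad\psi(l\otimes l')=\pi_1(\lambda(l)\rho(l')).$$
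Both commute with the bar. Choose the separability element bar-invariant, by averaging it with its conjugate. Then $\bar w=w$, and $w\pi_1w^{-1}$ is admissible.

### Step 2. An averaging projection

In the rest of this section write $N\subset M$ for $N_U\subset M_U$. Let $D$ be the algebra generated by $N$ and $j(L)$. Let $\mathcal M^n$ be the space of bounded $n$-linear maps $M^n\to M$ that are $D$-balanced between adjacent variables and are $N$-bimodule maps. Let $\mathcal C^n\subset\mathcal M^n$ consist of the $D$-bimodule maps. Put
$$\bar f(m_1,\dots,m_n)=f(m_n^*,\dots,m_1^*)^*.$$

An admissible $\pi$ makes $\mathcal M^n$ a unital $H$-bimodule by
$$a\cdot f\cdot b=\pi(a)\circ f\circ(\pi(b_{(1)})\otimes\dots\otimes\pi(b_{(n)})).$$
Indeed, $f\cdot b$ is balanced by (10), and $f\cdot1=f$ because $\sum p_iq_i=1$. We have $\overline{a\cdot f\cdot b}=\bar a\cdot\bar f\cdot\bar b$. The space $\mathcal C^n$ consists exactly of the elements that commute with $H_L$ and $H_R$. Call $f$ *equivariant* if it commutes with all of $H$.

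For $f,f'\in\mathcal C^2$ put
$$[f,f']=f\circ(f'\otimes1)-f\circ(1\otimes f')\in\mathcal C^3.$$

**Lemma 5.2.** *There are projections $P=P_\pi$ of $\mathcal C^n$ onto the equivariant maps such that $\overline{Pf}=P\bar f$ and*
$$P[\nu,f]=[\nu,Pf],\qquad P[f,\nu]=[Pf,\nu]$$
*for all $f\in\mathcal C^2$ and all equivariant $\nu\in\mathcal C^2$. They depend continuously on $\pi$, and their norms are bounded in terms of $H$, $n$ and $\|\pi\|$.*

*Proof.* We average with the Haar integral, inserting a modular correction to obtain compatibility with the bar. Put
$$c=h_{(1)}g_L^{-2}S(h_{(2)})=\Pi^L(hg_L^{-2})=\lambda\big(E(g_L^{-2}(1))\big).$$
This is an invertible element of $H_L$, and it is central in $H$ by (2). Since $\bar h=h$ and $\overline{S(b)}=S^{-1}(\bar b)$, equation (3) gives
$$\overline{h_{(1)}}\otimes\overline{S(h_{(2)})}=h_{(2)}\otimes S^{-1}(h_{(1)})=h_{(1)}\otimes g^{-2}S(h_{(2)}).\tag{11}$$
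As $\overline{g_L}=g_R$, it follows that $\bar c=h_{(1)}g_R^{-2}g^{-2}S(h_{(2)})=c$. Hence $k=c^{-1}g_L^{-2}\in H_L$ satisfies
$$h_{(1)}kS(h_{(2)})=1,\qquad\bar kg^{-2}=k.$$

Define
$$Pf=h_{(1)}k\cdot f\cdot S(h_{(2)}).$$
By (2), $Pf$ is equivariant. By the normalization of $k$, $P$ fixes equivariant maps. Continuity and the norm bound are clear. Elements of $\mathcal C^n$ commute with $g\in H_LH_R$, so (11) gives
$$\overline{Pf}=h_{(1)}\bar k\cdot\bar f\cdot g^{-2}S(h_{(2)})=P\bar f.$$

Let $\nu$ be equivariant. Precomposition with $\nu\otimes1$ or $1\otimes\nu$ is a map of $H$-bimodules. This proves $P[f,\nu]=[Pf,\nu]$. Using equivariance, $k\in H_L$ and (1), we get
$$\begin{aligned}P(\nu\circ(f\otimes1))&=\nu\circ\big(h_{(1)}k\cdot f\cdot S(h_{(4)})\otimes\pi(h_{(2)}S(h_{(3)}))\big)\\&=\nu\circ\big(1_{(1)}\cdot Pf\otimes\pi(1_{(2)})\big)=\nu\circ(Pf\otimes1).\end{aligned}$$
Apply this to $\bar\nu$ and $\bar f$, and take bars. This gives $P(\nu\circ(1\otimes f))=\nu\circ(1\otimes Pf)$. $\square$

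### Step 3. Making the multiplication equivariant

Let $\mu\in\mathcal C^2$ be the multiplication of $M$. For admissible $\pi$ put
$$\nu=P_\pi\mu,\qquad\delta=\delta(\pi)=\mu-\nu.$$
Then $P\delta=0$ and $\bar\delta=\delta$. Moreover $\delta$ vanishes at $x$, since $H$ acts on $M_x$.

Put $v_j=(\sum_iu_iu_i^*)^{-1/2}u_j$. Then $\sum v_jv_j^*=1$, and $\sum v_j\otimes v_j^*$ commutes with $M$. The constants below depend only on $H$ and on upper bounds for $\|\pi\|$ and $\sum\|v_j\|^2$. In particular, they remain valid when $U$ shrinks.

Associativity says that
$$0=[\mu,\mu]=[\nu,\nu]+[\nu,\delta]+[\delta,\nu]+[\delta,\delta].$$
The first term is equivariant, and $P$ kills the next two by Lemma 5.2. Applying $1-P$ gives
$$[\nu,\delta]+[\delta,\nu]=-(1-P)[\delta,\delta].$$
The Hochschild coboundary
$$\partial\delta(m,m',m'')=m\delta(m',m'')-\delta(mm',m'')+\delta(m,m'm'')-\delta(m,m')m''$$
equals $-[\mu,\delta]-[\delta,\mu]$. It is therefore $O(\|\delta\|^2)$.

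Define $\eta\in\mathcal C^1$ by $\eta(m)=\sum v_j\delta(v_j^*,m)$, and put $\partial\eta(m,m')=m\eta(m')-\eta(mm')+\eta(m)m'$. The two properties of the $v_j$ give
$$\sum v_j\,\partial\delta(v_j^*,m,m')=\delta(m,m')-\partial\eta(m,m').$$
Thus $\eta=O(\|\delta\|)$ and $\delta-\partial\eta=O(\|\delta\|^2)$. Since $\overline{\partial\eta}=\partial\bar\eta$, we may replace $\eta$ by $(\eta+\bar\eta)/2$ and keep both estimates.

For small $\|\delta\|$, the map $w=1+\eta$ is invertible. It is a $D$-bimodule map with $\bar w=w$ and $w_x=1$. So $\pi'=w^{-1}\pi w$ is admissible. Furthermore,
$$w\circ\mu\circ(w^{-1}\otimes w^{-1})=\mu-\partial\eta+O(\|\delta\|^2)=\nu+O(\|\delta\|^2).$$
The map $\nu'=w^{-1}\circ\nu\circ(w\otimes w)$ is equivariant for $\pi'$, and $\mu-\nu'=O(\|\delta\|^2)$. Since $\delta(\pi')=(1-P_{\pi'})(\mu-\nu')$, we obtain
$$\|\pi'-\pi\|\le C\|\delta(\pi)\|,\qquad\|\delta(\pi')\|\le C\|\delta(\pi)\|^2.\tag{12}$$

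Start with the admissible $\pi$ of Step 1. Choose $C$ so that (12) holds for all admissible maps of norm at most $\|\pi\|+1$ and defect at most $1/C$. By (L), shrink $U$ until $\|\delta(\pi)\|\le1/(2C)$. Now keep $U$ fixed and iterate. The defect at least halves at each step, and the total change in $\pi$ is at most $1$. The iterates therefore converge to an admissible $\pi$ with $\delta(\pi)=0$. In other words,
$$a\triangleright(mm')=(a_{(1)}\triangleright m)(a_{(2)}\triangleright m').$$

The involution axiom is part of admissibility. The unit axiom follows from (1):
$$\Pi^L(a)\triangleright1=a_{(1)}\triangleright\big(1\cdot(S(a_{(2)})\triangleright1)\big)=(1_{(1)}a\triangleright1)(1_{(2)}\triangleright1)=a\triangleright1.$$
So $\pi$ is an action.

### Step 4. Fixed points and the Galois property

The idempotent $\pi(h)$ has range $M^H$. It is a unital $N$-bimodule map, so $N\subset M^H$. It agrees with $E$ at $x$, so after shrinking we have $\|\pi(h)-E\|<1$. For $m\in M^H$, the element $m-E(m)$ is fixed by $\pi(h)-E$ and is therefore zero. Thus $M^H=N$.

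The map $\kappa:M\otimes_LH\to M_1$ is a homomorphism of finitely generated projective left $M$-modules. The source is projective because $L$ is semisimple, and the target is projective by the expansion $T=\sum T(u_j)eu_j^*$. By Proposition 4.1, $\kappa$ is bijective at $x$. Lift its inverse to a module map $\kappa'$. After shrinking, $\kappa\kappa'$ and $\kappa'\kappa$ are close to the identity, hence invertible. So $\kappa$ is bijective. This proves Theorem 5.1. $\square$

## 6. C\*-algebras

### Proof of Theorem C

Sections 3–5 prove (a)⇒(c), and (c)⇒(b) is trivial.

Assume (b), and let $H$ act on $M_U$ with fixed point algebra $N_U$. By Lemma 2.1, $M_U$ is complete for the inner product defined by $\pi(h)$. It is finitely generated over $N_U$, so $\pi(h)$ has a quasi-basis by (F). Hence every right $N_U$-linear map of $M_U$ lies in
$$\operatorname{span}\lambda(M_U)\pi(h)\lambda(M_U)\subset\operatorname{span}\lambda(M_U)\pi(H).$$
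Choose a finite partition of unity $\sum f_i^2=1$, with each $f_i$ supported in such a set $U_i$. Multiplication by $f_i$ defines a map $M_{U_i}\to M$, and each $f_i\pi(a)$ defines an element of $A$. So $f_i^2T\in\operatorname{span}MA$ for every $T\in M_1$. Summing over $i$ proves (a). $\square$

### Proof of Theorem D

Suppose $X$ is totally disconnected. Refine the cover in Theorem C(c) to a finite clopen partition. The actions are $C(X)$-linear, so they restrict to Galois actions on the pieces. Their direct sum is the required action.

Otherwise, choose a closed connected set $W\subset X$ containing two distinct points $x_0,x_1$. Let $G_0=\mathbb Z/4$ and $G_1=(\mathbb Z/2)^2$. Let $B_i\subset\mathrm{Mat}_4(\mathbb C)$ be the span of the permutation matrices $V_s$, $s\in G_i$, of the regular representation. Every matrix in $B_1$ is symmetric, which is false for $B_0$. So $\dim(B_0\cap B_1)\le3$. Put
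$$M=\{f\in C(X,\mathrm{Mat}_4(\mathbb C)):f(x_0)\in B_0,\ f(x_1)\in B_1\},$$
and let $N$ consist of its diagonal-valued elements. Neither $x_i$ is isolated, so $Z(M)=Z=C(X)$.

Let $E$ take the diagonal part. Choose $f_0,f_1\ge0$ with $f_0^2+f_1^2=1$ and $f_i(x_{1-i})=0$. The elements $f_iV_s$, for $i=0,1$ and $s\in G_i$, form a quasi-basis with $K=4$. On a closed set $U$ missing $x_{1-i}$, the dual group $\hat G_i$ acts on $M_U$ by conjugation with diagonal unitaries. Its fixed point algebra is $N_U$. So the inclusion has depth two, by Theorem C.

Suppose that $N=M^H$ for some WHA action $\pi$. For $x\ne x_0,x_1$, each $\pi(a)$ induces a map of $\mathrm{Mat}_4(\mathbb C)$ that is a bimodule map over the diagonal. It is therefore entrywise multiplication by a matrix $\chi^x(a)$. Each entry of $\chi^x$ is a character of the algebra $H$. The constant all-ones matrix $J$ lies in $M$, and $\chi^x(a)=(\pi(a)J)(x)$. Thus $\chi^x$ depends continuously on $x$.

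Since $H$ has finitely many characters, $W\setminus\{x_0,x_1\}$ splits into finitely many relatively clopen pieces on which $\chi^x$ is constant. Some piece has both $x_0$ and $x_1$ in its closure. Otherwise, $x_0$ together with the pieces whose closures miss $x_1$ would be a proper clopen subset of $W$.

For $x$ in this piece, continuity of $\pi(a)J$ gives $\chi^x(a)\in B_0\cap B_1$ for all $a$. So $\operatorname{span}\lambda(M)\pi(H)$ acts on $M_x$ through an algebra of dimension at most $16\cdot3$. But $\pi(h)$ acts on $M_x$ as the diagonal expectation. This algebra therefore contains all maps of $\mathrm{Mat}_4(\mathbb C)$ that are right linear over the diagonal. These form a space of dimension $64$, a contradiction. $\square$

## 7. Von Neumann algebras

For von Neumann algebras the fibres do not jump.

**Lemma 7.1.** *Let $B$ be a von Neumann algebra and $C(\Omega)$ a von Neumann subalgebra of its centre. Let $V\subset B$ be a finite-dimensional subspace that maps bijectively onto $B_\omega$. Then multiplication $C(U)\otimes V\to1_UB$ is bijective for some clopen neighbourhood $U$ of $\omega$.*

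*Proof.* The functions $t\mapsto\|b_t\|$ are continuous, as observed by Glimm [G]. Indeed, they are always upper semicontinuous. For $r\ge0$, the set $\{t:\|b_t\|>r\}$ is the union over $s>r$ of the clopen $C(\Omega)$-supports of the projections $1_{[s,\infty)}(|b|)$.

Restrict to a clopen neighbourhood of $\omega$ on which the maps $V\to B_t$ are uniformly bounded below. Then $d_b(t)=\operatorname{dist}(b_t,V_t)$ is continuous for each $b$, since the infimum can be taken over a fixed compact subset of $V$.

Let $O=\{t:V_t\ne B_t\}$. By Riesz's lemma and continuity, each point of $O$ has a clopen neighbourhood on which $d_b\ge1/2$, for some contraction $b$. Choose a maximal disjoint family of nonempty clopen sets $W_i$ with such contractions $b_i$. Its union is dense in $O$. The strong sum $b=\sum1_{W_i}b_i$ lies in $B$ and satisfies $d_b\ge1/2$ on $\overline O$. Since $d_b(\omega)=0$, some clopen neighbourhood $U$ of $\omega$ misses $O$.

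The map $C(U)\otimes V\to1_UB$ is bounded below. Its range is dense by a partition of unity argument. So it is bijective. $\square$

### Proof of Theorem B

Use the expectation $\pi(h)$. By Lemma 2.1, it has finite index and $\kappa$ is a \*-homomorphism. By [NSW, Theorem 3.4.2 and its proof], $M\rtimes H$ is a von Neumann algebra. Its elements are sums $\sum m_ib_i$, with finitely many fixed $b_i\in H$ and coefficients $m_i$ that depend normally on the element. So $\kappa$ is normal. It is onto because its range contains $M$ and $e$.

The kernel of $\kappa$ is generated by a central projection $q$. By (R2), $q=\sum z_ir_i$ with $z_i\in Z$ and $r_i\in H_R$. Then
$$0=\kappa(q)(1)=\sum z_i(S(r_i)\triangleright1).$$
By (R1), $\sum z_i\otimes S(r_i)=0$ in $(H_L)_Z$. Since $S$ is a $Z_H$-linear bijection, $q=0$. Thus the action is Galois.

Now $\rho(R)=M'\cap M_1=\operatorname{span}Z\pi(H_R)$. Together with (R1), this gives $R=(H_L)_Z$. In the crossed product $N$ commutes with $H$, and $H$ is projective over $H_L$. Therefore
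$$N'\cap(M\otimes_{H_L}H)=R\otimes_{H_L}H=H_Z.$$
In particular $M'\cap M_1=(H_R)_Z$. The rest of the Jones tower consists of alternating crossed products by $\hat H$ and $H$ [NSW, Corollary 4.1.5]. The same computation at each level gives the derived tower.

Inside $H_Z$, the centre of $M$ is $(N'\cap M)\cap(M'\cap M_1)$. The centres of $N$ and $M_1$ consist of the elements of $N'\cap M$ and $M'\cap M_1$, respectively, that commute with $H$. Since $Z$ is flat over $Z_H$, the three formulas follow.

In particular, $M\subset M_1$ again has common centre $Z$. For the dual action, $l\mapsto l\triangleright1$ identifies $\hat H_L$ with $H_R$, and $Z_{\hat H}$ with $Z_H$ [NSW, §§2.2, 2.4, 3.2]. This gives (R1). Finally, $M_1'\cap M_2=\rho(M'\cap M_1)=\operatorname{span}Z\hat H_R$, which is (R2). $\square$

### Proof of Theorem A

The implication (c)⇒(a) is trivial. Lemma 2.1 gives (a)⇒(b), since $\pi(H)\subset A$ and $\operatorname{span}\lambda(M)\pi(H)$ is a \*-algebra containing $M$ and $e$. Assume (b).

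**Reduction to a finite quasi-basis.** Choose a Hilbert space $\mathcal K$ with isometries $w_j$ having orthogonal ranges, one for each $u_j$. The element $u=\sum u_j\otimes w_j^*$ is bounded and satisfies $u(e\otimes1)u^*=1$. So $\{u\}$ is a quasi-basis for
$$N\bar\otimes B(\mathcal K)\subset M\bar\otimes B(\mathcal K).$$
This inclusion has basic construction $M_1\bar\otimes B(\mathcal K)$, and the same $Z$, $R$, $A$ and $K$.

An action with fixed point algebra $N\bar\otimes B(\mathcal K)$ consists of maps in $A\otimes1$. It is therefore the amplification of an action on $M$ with fixed point algebra $N$. If it is Galois, taking commutants of $B(\mathcal K)$ shows that the action on $M$ is Galois. So in constructing a Galois action we may assume that the quasi-basis is finite.

**Depth two in the C\*-sense.** By Lemmas 3.1 and 7.1 and compactness, $A$ is finitely generated over $Z(N)$. It is thus a finitely generated Hilbert $R$-module for the inner product $\hat E(a^*b)$. Let $(\alpha_k)$ be a finite frame given by (F). The normal map $T\mapsto\sum\alpha_k\hat E(\alpha_k^*T)$ is the identity on $\operatorname{span}AM$, hence on $M_1$. Therefore $M_1=\operatorname{span}MA$ without closure, and Sections 3–5 apply.

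**Existence.** For each $x\in X$, Theorem 5.1 gives a Galois action $\pi$ of $A_x$ on $1_UM$, with fixed point algebra $1_UN$. We can take $U$ clopen. Apply Lemma 7.1 to $V=\pi(A_x)$. After shrinking $U$, multiplication gives
$$C(U)\otimes A_x\cong1_UA.$$
The hypercentre of $A_x$ acts by elements of $Z$, so this isomorphism forces it to be $\mathbb C$.

Refine these neighbourhoods to a finite partition of $X$ into nonempty clopen sets. Merge the pieces whose WHAs are isomorphic, and take the direct sum. We obtain a reduced WHA $H$, with components of dimension at most $K^6$, and a Galois action such that
$$M^H=N,\qquad A=H_Z.$$
As explained above, these properties hold for the original inclusion too. The equality $A=H_Z$ implies (R1). It also gives
$$R=\{a(1):a\in A\}=\operatorname{span}Z(H_L\triangleright1).$$
Hence $M'\cap M_1=\rho(R)=\operatorname{span}Z\pi(H_R)$, which is (R2).

**Uniqueness.** Let a reduced WHA $H$ act centrally regularly with fixed point algebra $N$. By Theorem B, $A=H_Z$. Amplify as above. Let $p$ be a minimal projection of $Z_H$, and let $x$ lie in the support of $p\triangleright1$, which is nonempty by (R1). Evaluation at $x$ is an algebra isomorphism $\theta:pH\to A_x$. It preserves the bar, maps $pH_L$ onto $\lambda(L)$, and satisfies
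$$\theta(a)(mm')=\theta(a_{(1)})(m)\,\theta(a_{(2)})(m').$$

Since $S^2=\mathrm{id}$ on $H_L$ and $\Delta(1)=S(1_{(2)})\otimes S(1_{(1)})$, the separability element $S(1_{(1)})\otimes1_{(2)}$ is symmetric. By uniqueness of the symmetric separability element and (W4), $(\theta\otimes\theta)\Delta(p)=Q$. The uniqueness in Proposition 4.1 now shows that $\theta$ preserves $\Delta$. It therefore preserves $\varepsilon$, $S$ and $a^*=S(\bar a)$.

The supports of the projections $p\triangleright1$ cover $X$. So the components of $H$ represent exactly the isomorphism classes of the WHAs $A_x$, $x\in X$, each class once. These classes depend only on $N\subset M$. $\square$
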